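\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\Rk}{\medskip\noindent{\em Remark.} }
\newcommand{\pt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\he}{\hat e}
\newcommand{\te}{\tilde e}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\vol}{vol}

\title{\sc A Short Proof of the Torsion Formula for Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula comparing analytic torsion with
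R-torsion on a compact manifold with boundary, for any unitary
representation and any Riemannian metric. This is the setting of a theorem
of Dai and Fang. Their formula, as printed, holds for surfaces but fails in
dimensions three and four. We prove the correct formula, due to Br\"uning
and Ma, in all dimensions. The proof consists of a count of degrees in the
classical heat coefficients and the solution of one ordinary differential
equation.
\end{abstract}

\section{Introduction}

Ray and Singer \cite{rs} defined analytic torsion as a spectral counterpart
of the Reidemeister torsion (R-torsion) of a unitary representation.
Cheeger \cite{c} and M\"uller \cite{mu} proved that the two agree on closed
manifolds. In the presence of a boundary they differ. If the metric is a
product near the boundary, the difference of their logarithms is a multiple
of the Euler characteristic of the boundary, by work of Lott--Rothenberg
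\cite{lr}, L\"uck \cite{l} and Vishik \cite{v}. Without this assumption
there is a further geometric term. L\"uck and Schick \cite{ls} showed that it
can be nonzero, using the explicit low order heat coefficients of
Branson--Gilkey \cite{bg}.

Dai and Fang \cite{df} stated the first formula for this term in all
dimensions. They worked with a calculus of heat operators on a blown-up
space. Br\"uning and Ma \cite{bm} later obtained a different formula by a long
local index argument, which also covers non-unitary flat bundles. A direct
calculation on the three-dimensional ball, by de Melo, Hartmann and
Spreafico \cite{mhs}, agrees with \cite{bm} and contradicts \cite{df}. Thus
{\em the main theorem of \cite{df} is false as printed}, and we check in
Section~\ref{compare} that no change of normalization repairs it. We keep
all of its generality and prove it with the correct right hand side.

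Let $(M,g)$ be a compact Riemannian manifold of dimension $n=m+1$ with
boundary $Y$. On a collar of $Y$ write
\[ g=dx^2+\gamma(x), \]
where $x$ is the distance to $Y$. Let $h=-\frac12\gamma'(0)$ be the second
fundamental form. Let $R_{abcd}$ be the curvature tensor of $(Y,\gamma(0))$
in an orthonormal frame, with $R_{1212}=1$ on the unit sphere. Repeated
indices are summed from $1$ to $m$. In the exterior algebra $\cA$ on $2m$
generators $e^1,\dots,e^m,\he^1,\dots,\he^m$, consider the commuting
nilpotent elements
\[ H=h_{ab}\,e^a\he^b,\qquad \cR=R_{abcd}\,e^a\he^b e^c\he^d . \]
The Berezin integral $\int^B$ extracts the coefficient of
$e^1\he^1\cdots e^m\he^m$. Applied to a power series in $H$ and $\cR$, it
gives a function on $Y$ that does not depend on the frame. Finally, with
$\erf w=\frac{2}{\sqrt\pi}\int_0^w e^{-s^2}ds$, put
\[ E(w)=1+\erf w-e^{-w^2},\qquad
\Phi(w)=\int_0^1E(lw)\,\frac{dl}{l}
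=\frac{2w}{\sqrt\pi}+\frac{w^2}{2}-\frac{2w^3}{9\sqrt\pi}-\cdots . \]

\begin{theo}\label{mt}
For every unitary representation $\rho$ of $\pi_1(M)$, the analytic torsion
$T$ with absolute boundary conditions and the R-torsion $\tau$ satisfy
\begin{equation}\label{main}
\log\frac{T}{\tau}=\frac{\rank\rho}{4}\left(\chi(Y)\log 2
+(4\pi)^{-m/2}\int_Y\int^B e^{\cR}\,\Phi(H)\,d\!\vol_Y\right).
\end{equation}
\end{theo}

\Rk This is the unitary case of the formula of Br\"uning and Ma, in different
notation; compare \cite{hs}. Only the proof is offered as new.

\medskip
As in \cite{df}, we deform $g$ to a metric that is a product near $Y$. The
variation of $\log(T/\tau)$ is then a single heat coefficient. By the general
theory of Greiner and Seeley, this coefficient is a universal noncommutative
polynomial in the Taylor coefficients of the Laplacian. A count of degrees
shows that only two of these Taylor coefficients are seen by the supertrace,
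and that they may be treated as commuting variables. We may therefore
replace them by numbers, and read off the polynomial from a scalar operator
on an interval.

The saving over \cite{df} and \cite{bm} is that the cancellation takes place
in a finite algebraic expression. No heat kernel has to be constructed,
rescaled or estimated. Apart from the Weitzenb\"ock formula we quote three
results: the product case, the variation formula, and the general form of
the heat expansion. The first two are also the starting point of \cite{df}.
The third is the theorem that makes analytic torsion well defined, and it
holds for any operator of Laplace type. We use no explicit value of a
boundary heat coefficient from the literature.

The ingredients have well known sources. Cancellation by counting degrees is
due to Patodi \cite{p}, and was recast in terms of the Clifford filtration by
Getzler \cite{ge}. Bismut and Zhang \cite{bz} applied it, with the Berezin
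integral, to torsion. Evaluating universal coefficients on examples is
Gilkey's method \cite{g1,bg}. Model problems on a half space occur in both
\cite{df} and \cite{bm}. The closest argument in spirit is the low
dimensional computation in \cite{ls}. Maldonado Molina \cite{mm} also uses the
polynomial nature of the heat coefficients, to extend the result of
\cite{bm} to complex-valued torsion.

\section{Torsion in the Presence of a Boundary}

\subsection{The Laplacian and its boundary conditions}

Let $F$ be the flat unitary bundle defined by $\rho$, and let $\Delta$ be the
Hodge Laplacian on $F$-valued forms. On the collar we write a form as
$u+dx\wedge v$, where $u,v$ are forms on $Y$ depending on $x$, and we regard
it as a column vector $(u,v)$. With $d$ the differential of $Y$,
\[ d_M(u,v)=(du,\ \pt_xu-dv). \]
The absolute boundary conditions require the normal parts of the form and of
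its differential to vanish on $Y$. They therefore read
\begin{equation}\label{bc}
\pt_xu|_Y=0,\qquad v|_Y=0 .
\end{equation}

Choose coordinates $y^a$ on $Y$ and a parallel unitary frame of $F$. Let
$\ep^a$ be exterior multiplication by $dy^a$, and let $\iota_a$ be
contraction with $\pt_a=\pt/\pt y^a$. These are constant matrices in the
frame $dy^I$. If a metric $\gamma$ on $Y$ moves with velocity $\dot\gamma$,
the $L^2$ product of two fixed forms has derivative $(q(\dot\gamma)u,u')$,
where
\begin{equation}\label{q}
q(\dot\gamma)=\tfrac12\gamma^{ab}\dot\gamma_{ab}
-\gamma^{bc}\dot\gamma_{ab}\,\ep^a\iota_c .
\end{equation}
The first term comes from the volume element and the second from the metric
on covectors. Put $Q=q(\pt_x\gamma)$.

\begin{lem}\label{collar}
Let $\delta_x$ and $\Delta_x$ be the codifferential and the Hodge Laplacian
of $(Y,\gamma(x))$. With a prime denoting the derivative in $x$ of the
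coefficients of an operator,
\[ \Delta=-\pt_x^2-Q\,\pt_x+\Delta_x+
\begin{pmatrix}0&[Q,d]\\ \delta_x'&-Q'\end{pmatrix}. \]
\end{lem}

\begin{proof}
The formal adjoint of $\pt_x$ is $-\pt_x-Q$. Hence
\[ d_M=\begin{pmatrix}d&0\\ \pt_x&-d\end{pmatrix},\qquad
d_M^*=\begin{pmatrix}\delta_x&-\pt_x-Q\\ 0&-\delta_x\end{pmatrix}. \]
Multiply out $d_Md_M^*+d_M^*d_M$, using $[\pt_x,d]=0$ and
$[\pt_x,\delta_x]=\delta_x'$.
\end{proof}

\subsection{The two torsions and their variation}

We use the normalization of \cite{rs}:
\[ \log T=\frac12\sum_p(-1)^p\,p\,\zeta_p'(0), \]
where $\zeta_p$ is the zeta function of the nonzero spectrum of $\Delta$ on
$p$-forms satisfying (\ref{bc}). The R-torsion $\tau$ is the torsion of the
$F$-valued cochain complex of a smooth triangulation, with bases of
cohomology given by orthonormal harmonic forms. For a ball with trivial
coefficients, $\tau=\vol^{1/2}$.

\begin{prop}[\cite{l,v}]\label{product}
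If the metric is a product near $Y$, then
\[ \log(T/\tau)=\tfrac14\rank\rho\;\chi(Y)\log2 . \]
\end{prop}

\begin{prop}[{\cite[\S7]{rs}, \cite[\S3]{c}}]\label{variation}
Let $g_l$ be a smooth family of metrics with the same unit normal along $Y$,
and let $\alpha=*_l^{-1}\pt_l*_l$. Then $\frac{d}{dl}\log(T_l/\tau_l)$ is
$-\frac12$ times the constant term in the expansion of
$\Tr_s(\alpha e^{-t\Delta_l})$ as $t\to0$.
\end{prop}

Here $\Tr_s$ is the trace on even forms minus the trace on odd forms. The
endomorphism $\alpha$ is characterized by
$\pt_l(\omega,\omega')_l=(\alpha\omega,\omega')_l$.

Fix a metric $g_0$ equal to $dx^2+\gamma(0)$ near $Y$, and put
$g_l=g_0+l(g-g_0)$ for $0\le l\le1$. Near $Y$ we have
$g_l=dx^2+\gamma_l(x)$ with
\[ \gamma_l(x)=\gamma(0)+l\,\bigl(\gamma(x)-\gamma(0)\bigr). \]
The unit normal and the metric on $Y$ do not depend on $l$, and the second
fundamental form is $lh$. From now on $q$ and $Q$ are formed with $\gamma_l$.
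Near $Y$, $\alpha$ acts on both $u$ and $v$ as $q(\gamma(x)-\gamma(0))$.
Consequently
\begin{equation}\label{alpha}
\alpha|_Y=0,\qquad \pt_x\alpha|_Y=q(-2h),\qquad Q|_Y=l\,q(-2h).
\end{equation}

\section{The Structure of the Heat Coefficients}

This section recalls a general fact that has nothing to do with differential
forms. Let $V$ be a vector bundle on $M$, identified over the collar with the
pull-back of a bundle $V_+\oplus V_-$ on $Y$. Let $\Pi_\pm$ be the two
projections; their ranks may vary from one component of $Y$ to another. Let
$P$ be an operator of Laplace type on $V$. In frames pulled back from $V_\pm$
it has the form
\begin{equation}\label{P}
P=-\pt_x^2-\gamma^{ab}\pt_a\pt_b+A^0\pt_x+A^a\pt_a+C,
\end{equation}
with matrix coefficients $A^0,A^a,C$. We impose the Neumann condition on the
$V_+$ component and the Dirichlet condition on the $V_-$ component.

Fix $o\in Y$, and let $y$ be normal coordinates for $\gamma(0)$ centered at
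$o$. We call the following matrices {\em letters}, and assign {\em weights} to
them. Here $\pt^\beta$ is any partial derivative in $(x,y)$, and
$0\le\mu\le m$.
\[
\begin{array}{c|cccc}
\text{letter}&\Pi_\pm&\pt^\beta\gamma^{ab}(o),\ |\beta|\ge1
&\pt^\beta A^\mu(o)&\pt^\beta C(o)\\ \hline
\text{weight}&0&|\beta|&|\beta|+1&|\beta|+2
\end{array}
\]
A {\em word} is an ordered product of letters, and its weight is the sum of
their weights.

\begin{theo}[Greiner \cite{gr}, Seeley \cite{s}; see also \cite{g2}]\label{heat}
There are smooth sections $a_j$ of $\End V$ over $M$, and $b_{j,k}$ over $Y$,
such that for every smooth section $f$ of $\End V$, as $t\to0$,
\[ \Tr(fe^{-tP})\sim\sum_{j\ge0}t^{j-n/2}\int_M\tr(fa_j)
+\sum_{j,k\ge0}t^{(j+k-m)/2}\int_Y\tr(\pt_x^kf\cdot b_{j,k}). \]
The $a_j$ are the usual interior heat coefficients. They are determined
locally by $P$ and do not depend on the boundary condition. The matrix
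$b_{j,k}(o)$ is a linear combination of words of weight $j$. This combination
is universal: it depends only on $m,j,k$, and not on $P$ or on the ranks of
$V_\pm$.
\end{theo}

Since the last assertion is the one we rely on, we recall how it is read off
from Seeley's parametrix for $P+\lambda$. Let $(\eta,\xi)$ be dual to $(x,y)$.
The interior symbols start with
$c_0=(\eta^2+\gamma^{ab}\xi_a\xi_b+\lambda)^{-1}$. For $j\ge1$, $c_j$ is $c_0$
times a sum of products of a coefficient of $P$, a monomial in $(\eta,\xi)$,
and a derivative of an earlier $c_i$. The boundary correction $\tilde c_j$ is
the solution, decaying in $x$, of
\begin{gather*}
\bigl(-\pt_x^2+\gamma^{ab}(0,y)\xi_a\xi_b+\lambda\bigr)\tilde c_j=r_j,\\
\Pi_-\tilde c_j=\Pi_-c_j,\qquad
\Pi_+\pt_x\tilde c_j=\Pi_+\bigl(\sqrt{-1}\,\eta\,c_j+\pt_xc_{j-1}\bigr)
\qquad\text{at }x=0 .
\end{gather*}
Here $c_{-1}=0$, and $r_j$ is a sum of products of a Taylor coefficient in $x$
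of a coefficient of $P$, a monomial in $(x,\xi)$, and a derivative of an
earlier $\tilde c_i$. On each of $V_\pm$ this ordinary differential equation
is solved by a scalar formula. By induction on $j$, the value of
$\pt_y^\beta\tilde c_j$ at $y=0$ is a sum of words of weight $j+|\beta|$, each
multiplied by a universal scalar function of $(x,\eta,\xi,\lambda)$. Finally,
$b_{j,k}(o)$ is the integral of $x^k\tilde c_j$ over these variables against a
universal scalar kernel.

\section{Counting Degrees}

By (\ref{bc}) and Lemma~\ref{collar}, Theorem~\ref{heat} applies to
$P=\Delta_l$, with $\Pi_+(u,v)=(u,0)$ and $\Pi_-(u,v)=(0,v)$. Locally
$\Delta_l$ is the direct sum of $\rank\rho$ copies of the untwisted Laplacian.
We therefore take $F$ to be the trivial line bundle in local computations. We
also assume $m\ge1$, since for $m=0$ Theorem~\ref{mt} is
Proposition~\ref{product}.

\subsection{The filtration of the endomorphism algebra}

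The monomials $\ep^I\iota_J$ form a basis of $\End(\Lambda\mathbb C^m)$. We
say that an endomorphism has {\em degree} at most $k$ if it is a combination
of monomials with $|I|+|J|\le k$. Its {\em symbol} $\sigma_k\in\cA$ is then
obtained by keeping the terms with $|I|+|J|=k$ and substituting $e^a$ for
$\ep^a$ and $\he^a$ for $\iota_a$. The generators anticommute up to scalars,
so
\[ \sigma_{j+k}(UU')=\sigma_j(U)\,\sigma_k(U') \]
whenever $U$ and $U'$ have degrees at most $j$ and $k$.

An endomorphism of $\Lambda T^*M$ over the collar is a $2\times2$ matrix with
entries in $\End(\Lambda\mathbb C^m)$. We apply the degree and the symbol
entry by entry.

\begin{lem}\label{str}
The pointwise supertrace of such a matrix $U$ is
\[ \str U=(-1)^m\int^B\bigl(\sigma_{2m}(U_{11})-\sigma_{2m}(U_{22})\bigr). \]
In particular it vanishes if $U$ has degree less than $2m$.
\end{lem}

\begin{proof}
Since $dx\wedge$ changes parity, $\str U=\str U_{11}-\str U_{22}$. If
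$I\ne J$, then $\ep^I\iota_J$ has no diagonal entries. If $I=J$ omits an index
$a$, then the contributions of $dy^K$ and $dy^a\wedge dy^K$, for $a\notin K$,
cancel. The remaining monomial is, up to sign,
$\ep^1\iota_1\cdots\ep^m\iota_m$. This is the projection onto $m$-forms, and
its supertrace is $(-1)^m$.
\end{proof}

\subsection{The two surviving letters}

By (\ref{q}) and (\ref{alpha}), the matrices $Q$ and $\alpha$ and all their
derivatives have degree at most $2$, and
\begin{equation}\label{sym}
\sigma_2\bigl(\pt_x\alpha(o)\bigr)=2H,\qquad \sigma_2\bigl(Q(o)\bigr)=2lH .
\end{equation}
Here and below, an element of $\cA$ stands for that multiple of the
$2\times2$ identity matrix.

\begin{lem}\label{count}
For $P=\Delta_l$, every letter of weight $j$ has degree at most $2j$. If
$j\ge1$, its symbol $\sigma_{2j}$ vanishes, except for
\[ \sigma_2\bigl(A^0(o)\bigr)=-2lH,\qquad \sigma_4\bigl(C(o)\bigr)=-\cR . \]
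\end{lem}

\begin{proof}
We inspect the terms in Lemma~\ref{collar}. First, $A^0=-Q$, and $Q'$ has
degree at most $2$. The Levi-Civita connection of $\gamma_l(x)$ acts on forms
by $\nabla_a=\pt_a+\Gamma_a$, where $\Gamma_a=-\Gamma_{ab}^c\,\ep^b\iota_c$
has degree at most $2$ and vanishes at $o$. We have
\[ [Q,d]=[Q,\ep^a]\,\pt_a-\ep^a(\pt_aQ),\qquad
\delta_x=-\gamma_l^{ab}\,\iota_a(\pt_b+\Gamma_b), \]
and $[\ep^b\iota_c,\ep^a]=\delta^a_c\,\ep^b$. So $[Q,d]$ and $\delta_x'$
contribute terms of degree at most $1$ to $A^a$, and of degree at most $3$ to
$C$.

The Weitzenb\"ock formula on $Y$ is
\[ \Delta_x=-\gamma_l^{ab}\bigl(\nabla_a\nabla_b-\Gamma^c_{ab}\nabla_c\bigr)+W, \]
where $W$ has degree at most $4$ and
$W(o)=-R_{abcd}\,\ep^a\iota_b\ep^c\iota_d$. The contribution of $\Delta_x$ to
$A^a$ has degree at most $2$ and vanishes at $o$. Its contribution to $C$ is
\[ W-\gamma_l^{ab}\bigl(\pt_a\Gamma_b+\Gamma_a\Gamma_b-\Gamma^c_{ab}\Gamma_c\bigr). \]
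This has degree at most $4$, and at $o$ it differs from $W(o)$ by a term of
degree at most $2$.

Thus, throughout the chart, $\gamma_l^{ab}$, $A^\mu$ and $C$ have degrees at
most $0$, $2$ and $4$ respectively. Differentiation raises the weight without
raising the degree, so every differentiated letter of weight $j$ has degree
less than $2j$. Of the other letters, $\Pi_\pm$ has degree $0$, $A^a(o)$ has
degree at most $1$, and $A^0(o)$ and $C(o)$ have the stated symbols.
\end{proof}

\subsection{A scalar model}

Let $w,r$ be commuting variables of weights $1$ and $2$. In the universal
expression for $b_{m-1,1}$ substitute
\[ A^0(o)=-2w,\qquad C(o)=-r,\qquad \Pi_\pm=1, \]
and set all other letters, including $\Pi_\mp$, equal to zero. This defines
two polynomials $b^\pm(w,r)$ of weight $m-1$.

\begin{lem}\label{model}
The polynomial $b^+-b^-$ is the part of weight $m-1$ of the power series
\[ -(4\pi)^{-m/2}\,e^{r}\,\frac{E(-w)}{4w}. \]
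\end{lem}

\begin{proof}
We may take $w$ and $r$ real, with $w\neq0$. Let $L_\pm$ be the operator
$-\pt_x^2-2w\pt_x$ on $[0,1]$, with the Neumann $(+)$ or Dirichlet $(-)$
condition at $0$ and the Dirichlet condition at $1$. Let $f$ be a smooth
function equal to $x$ near $0$ and to $0$ near $1$, and put
\[ \theta(t)=\Tr(fe^{-tL_+})-\Tr(fe^{-tL_-}). \]
Apply Theorem~\ref{heat} to the scalar operators $L_\pm-\sum\pt_a^2-r$ on
$[0,1]\times\mathbb R^m/\mathbb Z^m$, and subtract. The interior terms cancel,
and only boundary terms with $k=1$ at $x=0$ remain. The heat trace of the
torus is $(4\pi t)^{-m/2}+O(t^\infty)$. Hence
\begin{equation}\label{const}
b^+-b^-=\text{the constant term of }(4\pi t)^{-m/2}e^{tr}\,\theta(t).
\end{equation}

Conjugation by $e^{wx}$ leaves $\theta$ unchanged. It turns $L_\pm$ into
$-\pt_x^2+w^2$, and the Neumann condition into $u'(0)=wu(0)$. For $\lambda>0$
put $\kappa=\sqrt{\lambda+w^2}$ and
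$\psi(x)=\sinh(\kappa(1-x))/\sinh\kappa$. The Green functions $G_\pm$ of
$-\pt_x^2+\kappa^2$ for the two boundary conditions satisfy
\[ G_+(x,x')-G_-(x,x')=\frac{\psi(x)\psi(x')}{\kappa\coth\kappa+w}. \]
Indeed, the right side solves the homogeneous equation and vanishes at $x=1$.
The boundary condition at $x=0$ follows from $G_-(0,x')=0$ and
$\pt_xG_-(0,x')=\psi(x')$. Therefore, up to $O(\lambda^{-\infty})$ as
$\lambda\to\infty$,
\[ \int_0^\infty e^{-\lambda t}\theta(t)\,dt
=\frac{1}{\kappa+w}\int_0^\infty xe^{-2\kappa x}\,dx
=\frac{1}{4\kappa^2(\kappa+w)}
=\frac1{4\lambda}\Bigl(\frac1\kappa-\frac{w}{\kappa^2}\Bigr). \]
The last expression is the Laplace transform of
\[ \frac14\int_0^te^{-sw^2}\Bigl(\frac1{\sqrt{\pi s}}-w\Bigr)ds
=-\frac{E(-w\sqrt t)}{4w}. \]
By Theorem~\ref{heat}, $\theta$ has an asymptotic expansion in powers of
$\sqrt t$. Watson's lemma shows that its coefficients are determined by the
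asymptotics of the Laplace transform. So $\theta(t)\sim-E(-w\sqrt t)/4w$, and
(\ref{const}) gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{mt}}

By Theorem~\ref{heat}, the constant term of $\Tr_s(\alpha e^{-t\Delta_l})$ is
\begin{equation}\label{terms}
\int_M\str(\alpha\,a_{n/2})+\sum_{k=0}^m\int_Y\str(\pt_x^k\alpha\cdot b_{m-k,k}),
\end{equation}
where the first term is absent if $n$ is odd. If $n$ is even, that term
vanishes pointwise. Indeed, the locally defined Hodge star preserves parity
and commutes with $\Delta_l$, hence with $a_{n/2}$. It anticommutes with
$\alpha$, as one sees by differentiating $*_l*_l=\pm1$.

Consider the boundary terms at a point $o$. The term $k=0$ vanishes because
$\alpha|_Y=0$. By Lemma~\ref{count}, the term of index $k$ has degree at most
$2+2(m-k)$. By Lemma~\ref{str}, only $k=1$ can contribute.

The symbol $\sigma_{2m-2}(b_{m-1,1})$ is found by replacing each letter of
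weight $j$ by its symbol $\sigma_{2j}$. By Lemma~\ref{count}, the only
nonzero symbols are $\Pi_\pm$, $-2lH$ and $-\cR$. These commute with one
another, so
\[ \sigma_{2m-2}(b_{m-1,1})=\Pi_+\,b^+(lH,\cR)+\Pi_-\,b^-(lH,\cR). \]
Now use (\ref{sym}) and Lemmas~\ref{str} and~\ref{model}. The Berezin integral
retains only the monomials $H^i\cR^j$ with $i+2j=m$, and for these
$(-1)^m=(-1)^i$. Hence, for $l>0$,
\begin{align*}
\str(\pt_x\alpha\cdot b_{m-1,1})
&=(-1)^m\int^B2H\,(b^+-b^-)(lH,\cR)\\
&=-\frac{(-1)^m}{2l}\,(4\pi)^{-m/2}\int^Be^{\cR}E(-lH)
=-\frac{1}{2l}\,(4\pi)^{-m/2}\int^Be^{\cR}E(lH).
\end{align*}
Restoring the factor $\rank\rho$, Proposition~\ref{variation} gives
\[ \frac{d}{dl}\log\frac{T_l}{\tau_l}
=\frac{\rank\rho}{4}\,(4\pi)^{-m/2}\int_Y\int^Be^{\cR}\,\frac{E(lH)}{l}\,d\!\vol_Y . \]
Integrate over $0\le l\le1$, and apply Proposition~\ref{product} to $g_0$.
This proves (\ref{main}). \qed

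\Rk Propositions~\ref{product} and~\ref{variation} also hold for relative
boundary conditions. The Hodge star identifies the relative problem for $F$
with the absolute problem for $F$ twisted by the orientation bundle. It
anticommutes with $\alpha$ and multiplies supertraces by $(-1)^n$. So the
relative version of (\ref{main}) is obtained by multiplying the integral over
$Y$ by $(-1)^m$.

\section{Comparison with the Formula of Dai and Fang}\label{compare}

Take $\rho$ trivial of rank one, and write
$\mathcal B(M)=\log(T/\tau)-\frac14\chi(Y)\log2$. By Theorem~\ref{mt},
$\mathcal B$ is invariant under scaling of the metric, and it vanishes when
$h=0$. For the unit ball $B^n$ we have $H=e^a\he^a$, $\cR=H^2$ and
$\int^BH^m=m!$. For $B^2\times S^2$ we have $H=e^1\he^1$ and
$\cR=2e^2\he^2e^3\he^3$. Formula (\ref{main}) gives
\[ \mathcal B(B^2)=\tfrac12,\qquad \mathcal B(B^3)=\tfrac14,\qquad
\mathcal B(B^4)=\tfrac23,\qquad \mathcal B(B^2\times S^2)=1 . \]
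The first two values agree with the direct spectral calculations in
\cite{mhs}.

In \cite{df} the logarithm of the analytic torsion is defined to be $-2$ times
ours. Theorem~1.1 of that paper asserts that $\log(T/\tau)$ equals
\begin{equation}\label{dfform}
\chi(Y)\log2+\int_Y\te(g_0,g)+c\int_Y\phi .
\end{equation}
Here $c$ is a constant, and $\phi$ is a Berezin integral which vanishes for
even $n$. The form $\te$ transgresses the Euler form $e$ and vanishes for odd
$n$. For even $n$, the theorems of Stokes and Gauss--Bonnet give
\[ \int_Y\te(g_0,g)=\int_Me(g)-\chi(M). \]

For $n=2$, formula (\ref{main}) says that
$\mathcal B=\frac1{4\pi}\int_Yh=-\frac12\int_Y\te$. This is exactly
(\ref{dfform}), once the normalization is taken into account.

For $n=3$, the form $\phi$ is bilinear in $h$ and the curvature of $M$. Thus
$\int_Y\phi$ vanishes when $h=0$, and it is divided by $a$ when all lengths are
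multiplied by $a$. The value of (\ref{dfform}) on a ball of radius $a$
therefore tends, as $a\to\infty$, to its value on a hemisphere. But the two
values of $\log(T/\tau)$ differ by $\frac14$ for every $a$.

For $n=4$, formula (\ref{dfform}) would make $\mathcal B$ a fixed multiple of
$\int_Y\te$. That integral is $-1$ for $B^4$ and $-2$ for $B^2\times S^2$,
whereas $\mathcal B$ takes the values $\frac23$ and $1$.

So in dimensions three and four, no choice of constants in front of the terms
of (\ref{dfform}) yields a true statement.

\begin{thebibliography}{99}\small

\bibitem{bz} J.-M. Bismut and W. Zhang, {\em An extension of a theorem by
Cheeger and M\"uller}, Ast\'erisque 205 (1992).

\bibitem{bg} T. Branson and P. Gilkey, The asymptotics of the Laplacian on a
manifold with boundary, {\em Comm. Partial Differential Equations} 15 (1990),
245--272.

\bibitem{bm} J. Br\"uning and X. Ma, An anomaly formula for Ray--Singer
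metrics on manifolds with boundary, {\em Geom. Funct. Anal.} 16 (2006),
767--837.

\bibitem{c} J. Cheeger, Analytic torsion and the heat equation, {\em Ann. of
Math.} 109 (1979), 259--322.

\bibitem{df} X. Dai and H. Fang, Analytic torsion and R-torsion for manifolds
with boundary, {\em Asian J. Math.} 4 (2000), 695--714; arXiv:math/9901052.

\bibitem{ge} E. Getzler, A short proof of the local Atiyah--Singer index
theorem, {\em Topology} 25 (1986), 111--117.

\bibitem{g1} P. Gilkey, The boundary integrand in the formula for the
signature and Euler characteristic of a Riemannian manifold with boundary,
{\em Adv. Math.} 15 (1975), 334--360.

\bibitem{g2} P. Gilkey, {\em Asymptotic Formulae in Spectral Geometry},
Chapman \& Hall/CRC, 2004.

\bibitem{gr} P. Greiner, An asymptotic expansion for the heat equation,
{\em Arch. Rational Mech. Anal.} 41 (1971), 163--218.

\bibitem{hs} L. Hartmann and M. Spreafico, The analytic torsion of the cone
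over an odd dimensional manifold, arXiv:1001.4755.

\bibitem{lr} J. Lott and M. Rothenberg, Analytic torsion for group actions,
{\em J. Differential Geom.} 34 (1991), 431--481.

\bibitem{l} W. L\"uck, Analytic and topological torsion for manifolds with
boundary and symmetry, {\em J. Differential Geom.} 37 (1993), 263--322.

\bibitem{ls} W. L\"uck and T. Schick, $L^2$-torsion of hyperbolic manifolds of
finite volume, {\em Geom. Funct. Anal.} 9 (1999), 518--567.

\bibitem{mm} O. Maldonado Molina, Anomaly formulas for the complex-valued
analytic torsion on compact bordisms, arXiv:1201.4753.

\bibitem{mhs} T. de Melo, L. Hartmann and M. Spreafico, Reidemeister torsion
and analytic torsion of discs, arXiv:0811.3196.

\bibitem{mu} W. M\"uller, Analytic torsion and R-torsion of Riemannian
manifolds, {\em Adv. Math.} 28 (1978), 233--305.

\bibitem{p} V. K. Patodi, Curvature and the eigenforms of the Laplace
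operator, {\em J. Differential Geom.} 5 (1971), 233--249.

\bibitem{rs} D. B. Ray and I. M. Singer, R-torsion and the Laplacian on
Riemannian manifolds, {\em Adv. Math.} 7 (1971), 145--210.

\bibitem{s} R. Seeley, The resolvent of an elliptic boundary problem,
{\em Amer. J. Math.} 91 (1969), 889--920; Analytic extension of the trace
associated with elliptic boundary problems, ibid., 963--983.

\bibitem{v} S. M. Vishik, Generalized Ray--Singer conjecture I. A manifold
with a smooth boundary, {\em Comm. Math. Phys.} 167 (1995), 1--102.

\end{thebibliography}
\end{document}
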